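\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[a4paper,margin=0.8in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\ldeg}{\leq_{\mathrm{deg}}}
\newcommand{\lvir}{\leq_{\mathrm{vdeg}}}
\newcommand{\lhom}{\leq_{\mathrm{hom}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Hom Order and Virtual Degenerations for String Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

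\begin{abstract}
Riedtmann proved that, over a representation-finite algebra, a module $M$ precedes a module $N$ in the Hom order exactly when $M\oplus Y$ degenerates to $N\oplus Y$ for some $Y$. Whether this holds for every finite dimensional algebra is a long-standing question. We show that it does not, already for the gentle algebra of a disc with two orbifold points. We determine exactly which string algebras satisfy Riedtmann's statement, and we show that all of them satisfy it once $M$ and $N$ are doubled. For the Kronecker quiver with three arrows, no number of copies is enough.
\end{abstract}

\section{Introduction}

The modules of a fixed dimension vector over a finite dimensional algebra form an affine variety whose orbits are the isomorphism classes. A module $M$ \emph{degenerates} to $N$ if $N$ lies in the closure of the orbit of $M$. In that case $\dim\Hom(M,X)\leq\dim\Hom(N,X)$ for all $X$, and these inequalities define the \emph{Hom order}. They characterize degenerations for representation-finite algebras \cite{zwara1999} and for tame quivers \cite{bongartz}, but not in general. An example of Carlson, given in \cite{riedtmann}, shows that $M\oplus Y$ can degenerate to $N\oplus Y$ when $M$ does not degenerate to $N$. If such a $Y$ exists, then $N$ is a \emph{virtual degeneration} of $M$.

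Virtual degenerations also satisfy the Hom inequalities, and Riedtmann proved the converse for representation-finite algebras \cite{riedtmann}. The question of whether the converse holds for all algebras goes back to her paper; see \cite{smalo, nornes} for later accounts. We know of no earlier counterexample, nor of an earlier answer for string algebras in general.

String algebras include the gentle algebras which Labardini-Fragoso and Mou attach to triangulated orbifolds \cite{lm}. Banaian and Valdivieso show that the Caldero-Chapoton functions of string and band modules over these algebras agree with snake graph expansions \cite{bv}. Their proof, which builds on \cite{haupt, cs}, turns an invariant of a module into a count of its \emph{canonical submodules}. This count can be read along the word of the module, and a band is treated as a string with one closing condition.

Hom functions have a similar description. The dimension of $\Hom(M,X)$ counts certain canonical submodules of $X$, so it can be recorded as the weight of a closed walk in a finite graph. The Hom order then says that no closed walk has negative weight. We show that it comes from a virtual degeneration if the weights can be made nonnegative by an integer potential which respects the inversion of words. Such a potential always exists with half-integer values. We prove that the resulting parity problem is a real one by constructing a family of band modules over an elliptic curve.

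Our main result (Theorem \ref{thm:main}) is that, over any string algebra, $M$ precedes $N$ in the Hom order if and only if $N\oplus N$ is a virtual degeneration of $M\oplus M$. Moreover, the doubling can always be omitted if and only if the algebra has no \emph{reversing pair} of strings. Thus Riedtmann's question has a negative answer, even for tame algebras. For orbifolds, the answer is positive only for a disc with at most one orbifold point and for an annulus with none (Corollary \ref{cor:orbifold}).

In Section \ref{sec:deg}, we recall how virtual degenerations are described by finitely presented functors. Section \ref{sec:strings} reviews string algebras, and Section \ref{sec:windows} introduces the graphs and counting functions that we use. In Section \ref{sec:reversing}, we show that a reversing pair gives a counterexample. Section \ref{sec:main} contains the proof of Theorem \ref{thm:main}, a wild example in which no number of copies suffices (Theorem \ref{thm:wild}), and an explicit counterexample of dimension twelve.

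\section{Degenerations and Functors}\label{sec:deg}

Let $K$ be an algebraically closed field and let $A=KQ/I$ be a finite dimensional algebra. We compose paths from left to right and view modules as representations $(X_v,X_\alpha)$. Modules are finite dimensional unless stated otherwise. We write $P_v$ and $I_v$ for the indecomposable projectives and injectives, and we set $h_U(X)=\dim\Hom_A(U,X)$.

\begin{definition}
Let $M$ and $N$ have the same dimension vector. We write
\begin{itemize}
\item $M\ldeg N$ if $N$ lies in the closure of the orbit of $M$,
\item $M\lvir N$ if $M\oplus Y\ldeg N\oplus Y$ for some module $Y$, and
\item $M\lhom N$ if $h_M(X)\leq h_N(X)$ for every module $X$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{auslander, riedtmann, zwara2000}]\label{thm:known}
\begin{enumerate}
\item If $h_M=h_N$, then $M\cong N$.
\item If $0\to U\to V\to W\to 0$ is exact, then $V\ldeg U\oplus W$.
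\item We have $M\ldeg N$ if and only if there is an exact sequence $0\to Z\to Z\oplus M\to N\to 0$.
\end{enumerate}
\end{theorem}

A functor $F$ from modules to vector spaces is \emph{finitely presented} if it is the cokernel of $\Hom(V,-)\to\Hom(U,-)$ for some map $f\colon U\to V$. Writing $W=\coker f$, we then have
\begin{equation}\label{eq:dimF}
\dim F=h_U-h_V+h_W .
\end{equation}
We use the following standard facts \cite{auslanderfunctorial}. Finitely presented functors are closed under kernels, images and cokernels. They include the functors $X\mapsto X_v$ and, for each indecomposable $X$, the simple functor $\Hom(X,-)/\operatorname{rad}(X,-)$. The latter has dimension $1$ at $X$ and $0$ at all other indecomposables. Finally, if $F$ is finitely presented over $A^{\mathrm{op}}$ and $D$ is the $K$-dual, then $X\mapsto DF(DX)$ is finitely presented over $A$.

All of our functions on modules are additive, so we regard them as functions on isomorphism classes of indecomposables. We say \emph{almost all} for all but finitely many, and we write $\delta\equiv\delta'$ if $\delta$ and $\delta'$ agree on almost all indecomposables.

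\begin{definition}
A function is \emph{effective} if it equals $\dim F$ for a finitely presented functor $F$.
\end{definition}

The next two lemmas follow Riedtmann's argument for representation-finite algebras.

\begin{lemma}\label{lem:effective}
Let $M$ and $N$ have the same dimension vector. Then $M\lvir N$ if and only if $h_N-h_M$ is effective.
\end{lemma}

\begin{proof}
If $M\lvir N$, there is an exact sequence $0\to Z\to Z\oplus M\oplus Y\to N\oplus Y\to 0$. By \eqref{eq:dimF}, its first map presents a functor of dimension $h_N-h_M$.

Conversely, suppose $h_N-h_M=\dim F$, where $F$ is presented by $f\colon U\to V$. Since the dimension vectors agree, $F$ vanishes on injectives, so $f$ is injective. By \eqref{eq:dimF} and Theorem \ref{thm:known}, we have $M\oplus V\ldeg M\oplus U\oplus W\cong N\oplus V$.
\end{proof}

\begin{lemma}\label{lem:finite}
If $\delta\geq 0$ is integer valued and $\delta\equiv\dim F$ for a finitely presented $F$, then $\delta$ is effective.
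\end{lemma}

\begin{proof}
Adding a simple functor raises one value of $\dim F$ by $1$. To lower the value at $X$, choose a nonzero $x\in F(X)$. Let $F_1$ and $F_2$ be the images of $\Hom(X,-)$ and $\operatorname{rad}(X,-)$ under the map to $F$ defined by $x$. By Nakayama's lemma $x\notin F_2(X)$, so $F_1/F_2$ is the simple functor at $X$. Replace $F$ by $F_2\oplus F/F_1$. Finitely many such steps produce $\delta$.
\end{proof}

\section{String Algebras}\label{sec:strings}

\subsection{Strings and Bands}

\begin{definition}
The algebra $A=KQ/I$ is a \emph{string algebra} if the following hold.
\begin{enumerate}
\item The admissible ideal $I$ is generated by paths.
\item At most two arrows start at each vertex, and at most two end there.
\item For each arrow $\beta$, there is at most one arrow $\alpha$ with $\alpha\beta\notin I$ and at most one arrow $\gamma$ with $\beta\gamma\notin I$.
\end{enumerate}
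\end{definition}

From now on $A$ is a string algebra, except in Section \ref{sec:wild} and Example \ref{ex:dihedral}. A \emph{letter} is an arrow or the formal inverse of an arrow. A \emph{string} is a walk which contains no subword $ll^{-1}$, no path in $I$, and no inverse of such a path. Its length is denoted $|w|$. A \emph{band} is a nontrivial closed walk which is not a proper power and all of whose powers are strings. We fix one band in each class under rotation and inversion.

A nontrivial string can be continued by at most one arrow and at most one inverse arrow. No nontrivial string equals its own inverse, and so no band is a rotation of its inverse. We fix $r\geq 2$ such that a walk is a string whenever all of its subwords of length at most $r$ are strings.

A string $w$ has $|w|+1$ \emph{positions}, and a band $b$ has $|b|$ positions arranged in a circle. We draw each letter as an arrow between two neighboring positions. The string module $M(w)$ has a copy of $K$ at each position, and its letters act by the identity. For $P\in K[T]$ with $P(0)\neq 0$, the module $B(b,P)$ has a copy of $K[T]/(P)$ at each position. Its last letter acts by $T$ and the others act by the identity. We put $B(b,\lambda,m)=B(b,(T-\lambda)^m)$, and we say that this module lies in the \emph{tube} $(b,\lambda)$.

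\begin{theorem}[\cite{br}]
The modules $M(w)$, with $w$ taken up to inversion, and $B(b,\lambda,m)$, with $\lambda\in K^\times$ and $m\geq 1$, form a complete list of the indecomposable modules. The indecomposable injectives are string modules.
\end{theorem}

For an indecomposable $X$, let $X_y$ be the space at the position $y$ and let $m(X)=\dim X_y$. A \emph{coordinate subspace} is a sum of spaces $X_y$, and a \emph{canonical submodule} is a coordinate subspace which is a submodule. An arrow of $Q$ maps each $X_y$ either to zero or isomorphically onto some $X_{y'}$, and no $y'$ arises twice. Hence images and preimages of coordinate subspaces are coordinate subspaces.

\subsection{Overlaps}

Let $U$ be a module $M(w)$ or $B(b,P)$, and let $X$ be indecomposable. Form a graph on the pairs $(z,y)$, where $z$ is a position of $U$ and $y$ is a position of $X$ over the same vertex of $Q$. Join $(z,y)$ to $(z',y')$ whenever one arrow of $Q$ leads both from $z$ to $z'$ and from $y$ to $y'$. The components of this graph are the \emph{overlaps} of $U$ and $X$. Each overlap is a segment or a cycle.

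\begin{definition}
A segment $J$ is \emph{admissible} if, at each $(z,y)\in J$, every arrow of $X$ starting at $y$ and every arrow of $U$ ending at $z$ is used by an edge of $J$.
\end{definition}

For string modules, an admissible segment identifies a canonical quotient of $U$ with a canonical submodule of $X$. The same description applies to bands after they are unrolled to periodic words. The next lemma is the graph map theorem of Crawley-Boevey and Krause. We recall the argument because we need it in this form.

\begin{lemma}[\cite{cb, krause}]\label{lem:graphmaps}
We have $\Hom(U,X)=\bigoplus_J H_J$, where $H_J$ consists of the homomorphisms whose blocks $f_{zy}\colon U_z\to X_y$ vanish outside the overlap $J$.
\begin{enumerate}
\item If $J$ is an admissible segment, then $f\mapsto f_{zy}$ is an isomorphism $H_J\to\Hom_K(U_z,X_y)$ for each $(z,y)\in J$. For all other segments, $H_J=0$.
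\item A cycle occurs only if $U=B(b,P)$ and $X=B(b,\lambda,m)$ have the same band. There is then exactly one cycle, and $H_J\cong\Hom_{K[T]}(K[T]/(P),K[T]/(T-\lambda)^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the equations $X_\alpha f=fU_\alpha$ in blocks. A nontrivial block equation is of one of two kinds. It either identifies the two blocks at the ends of an edge, through isomorphisms, or it sets one block $f_{zy}$ to zero. The second kind occurs when $\alpha$ starts at $y$ but not at $z$, or ends at $z$ but not at $y$. This gives the decomposition and (1). A cycle is a periodic word common to $U$ and $X$. Since bands are primitive and are not rotations of their inverses, it must be the diagonal, and going once around it gives (2).
\end{proof}

In particular,
\begin{equation}\label{eq:tube}
h_{B(b,\lambda,n)}\equiv n\,h_{B(b,\lambda,1)} .
\end{equation}

Suppose that $U=B(b,P)$ and that $J$ is a segment of positive length. At each end of $J$, the band $b$ continues with one more letter. We say that the end has \emph{type} $1$ if this arrow points away from $J$, and type $0$ otherwise. An end of type $0$ violates admissibility. At an end of type $1$, the word of $X$ either stops or continues with a different letter, which must then point into $J$. Thus $J$ is admissible if and only if both of its ends have type $1$.

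\section{Window Graphs}\label{sec:windows}

\subsection{Counting Subwords}

Let $C$ be a nontrivial string and let $X$ be indecomposable. Define $t_C(X)$ to be $m(X)$ times the number of positions from which $C$ can be read in the word of $X$, in either direction. Let $t_{C*}(X)$ count only the readings which finish at an end of that word, and put $t_{*C}=t_{C^{-1}*}$. Note that $t_C=t_{C^{-1}}$. These counts are realized by the functorial filtrations of \cite{ringel, br}.

\begin{lemma}\label{lem:words}
The functions $t_C$ and $t_{C*}$ are effective.
\end{lemma}

\begin{proof}
For an arrow $\alpha$ and a subspace $Y$, put $\alpha Y=X_\alpha^{-1}(Y)$ and $\alpha^{-1}Y=X_\alpha(Y)$. For $C=l_1\cdots l_n$, put $CY=l_1(l_2(\cdots l_nY))$. Suppose that $Y'\subseteq Y$ are coordinate subspaces of $X_{t(C)}$. By induction on $n$, the quotient $CY/CY'$ is the sum of the spaces $X_y$ such that $C$ can be read from $y$ and finishes in $Y$ but not in $Y'$. Therefore the finitely presented functor
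\[
W_C(X)=CX_{t(C)}\big/\,C0
\]
has dimension $t_C$. For $t_{C*}$, let $Y$ be the intersection of the kernels of the arrows $\beta$ such that $C\beta$ is a string. Let $Y'$ be the intersection of $Y$ with the sum of the images of the arrows $\beta$ such that $C\beta^{-1}$ is a string. Then $CY/CY'$ has dimension $t_{C*}$.
\end{proof}

\begin{definition}
Let $L\geq 2r$ be even. The \emph{window graph} $\G_L$ is the directed graph whose vertices are the strings of length $L$ and one extra vertex $*$. Each string of length $L+1$ is an edge from its prefix to its suffix. Each string $C$ of length $L$ also gives an edge $*C$ from $*$ to $C$ and an edge $C*$ from $C$ to $*$.
\end{definition}

Inversion of words reverses the edges of $\G_L$. It fixes no edge, and it fixes no vertex other than $*$. By sliding a window along a word, we identify the strings of length at least $L$ with the closed walks which pass once through $*$. The closed walks which avoid $*$ correspond to the powers of bands. So every band module, and every string module of length at least $L$, determines a closed walk $\gamma_X$ up to inversion. For an edge $e$, the value $t_e(X)$ is $m(X)$ times the number of uses of $e$ or $e^{-1}$ by $\gamma_X$.

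\begin{definition}
A function is \emph{$L$-local} if it agrees with an integer combination of the functions $t_e$, for $e$ an edge of $\G_L$, on all band modules and all string modules of length at least $L$. It is \emph{local} if it is $L$-local for some $L$.
\end{definition}

Equivalently, on these modules the function is $m(X)\,\omega(\gamma_X)$, where $\omega$ is an integer weighting of the edges which is \emph{symmetric}, meaning that $\omega(e^{-1})=\omega(e)$.

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item The functions $t_C$ for $|C|\leq L+1$ and $t_{C*}$ for $|C|\leq L$ are $L$-local. Hence an $L$-local function is $L'$-local for all even $L'\geq L$.
\item Fix $U$. Give each admissible segment of length less than $L$ an integer weight which depends only on the interval that it covers in the word of $U$. Then $m(X)$ times the total weight is $L$-local. In particular, $h_U$ is local if $U$ is a string module.
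\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply repeatedly the identities $t_C=t_{C*}+\sum_l t_{Cl}$ and, when $|C|<L$, $t_{C*}=\sum_l t_{lC*}$.

For (2), there are finitely many intervals to consider. We need only those which no arrow of $U$ enters from outside. Let $u$ be such an interval of positive length. The admissible segments covering it are counted by the sum of the $t_{xux'}$, where each of $x,x'$ is either $*$ or a letter pointing into $u$. The case $x=x'=*$ does not arise, since $|u|<L$. If the interval is a single position over $v$, the count is $\sum t_{\alpha\beta^{-1}}+\sum t_{\alpha*}$. Here the sums run over the unordered pairs of distinct arrows ending at $v$ and over the arrows ending at $v$. Now apply (1) and Lemma \ref{lem:graphmaps}.
\end{proof}

\subsection{Runs Along a Band}\label{sec:runs}

A band can have arbitrarily long overlaps with other words, so its Hom function need not be local. Let $\B$ be a finite set of bands, and suppose that $L\geq 2|b|$ for all $b\in\B$. The subwords of length $L$ and $L+1$ of the periodic word $b^\infty$ form a closed walk $Z_b$ in $\G_L$. By the theorem of Fine and Wilf \cite{fw}, the walks $Z_b$ and $Z_b^{-1}$, for $b\in\B$, are pairwise disjoint simple cycles. We call them the \emph{special cycles}.

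Let $\gamma$ be a closed walk which is not contained in a special cycle. A \emph{run} of $\gamma$ is a maximal subwalk, possibly a single vertex, inside one special cycle. The runs of $\gamma_X$ in $Z_b$ and $Z_b^{-1}$ correspond to the segments of length at least $L$ among the overlaps of $b$ with $X$. A segment of length $\ell$ gives a run with $\ell-L$ edges. The type of the initial end depends only on the first vertex of the run, and the type of the final end depends only on its last vertex.

\begin{lemma}\label{lem:runs}
Let $b$ be a band.
\begin{enumerate}
\item For $\lambda\in K^\times$, $\ell\geq 1$ and $i\in\{0,1\}$, the following function is effective:
\[
\rho^i_{b,\lambda,\ell}(X)=m(X)\cdot\#\left\{\begin{array}{c}\text{segments of length at least $\ell$}\\ \text{with both ends of type $i$}\end{array}\right\}+\begin{cases}1&\text{if $X$ is in the tube $(b,\lambda)$,}\\0&\text{otherwise.}\end{cases}
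\]
\item Let $P(0)\neq 0$, let $d=\deg P$, and let $k\geq 1$. For a segment $J$, let $s_J$ be the number of occurrences of $b^k$ in $J$. The following function is effective:
\[
g_{b,P,k}(X)=t_{b^k}(X)-m(X)\sum_{J\text{ admissible}}\min(s_J,d)-e_P(X).
\]
Here $e_P(B(b,\lambda,m))$ is the minimum of $m$ and the multiplicity of $\lambda$ as a root of $P$, and $e_P$ vanishes on all other indecomposables.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a string $C$ can be read from a position $z$ of a module $U$, and let $u\in U_z$. Then $f\mapsto f(u)$ defines a natural map $\Hom(U,X)\to W_C(X)$. It records the vectors $f_{zy}(u)$ at the positions $y$ from which $C$ can be read. Each pair $(z,y)$ lies in exactly one overlap, so different summands $H_J$ are sent to different coordinates.

(1) Take $U=B(b,\lambda,1)$. For each position $z$, take $u=1$ and let $C_z$ be the subword of $b^\infty$ of length $\ell$ starting at $z$. The resulting map $\Hom(U,X)\to\bigoplus_zW_{C_z}(X)$ kills $H_J$ if $J$ is a segment of length less than $\ell$. It is injective on every other $H_J$. By Lemma \ref{lem:graphmaps}, its image has dimension $\rho^1_{b,\lambda,\ell}$. Passing to $A^{\mathrm{op}}$ and dualizing exchanges the two types, which gives $\rho^0_{b,\lambda,\ell}$.

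(2) Take $U=B(b,P)$ and $C=b^k$, and let $u=1$ at the initial position of $b$. Let $J$ be an admissible segment. The $s_J$ coordinates belonging to $J$ are one period apart. Up to isomorphisms, they are the values of an arbitrary linear map $K[T]/(P)\to K^{m(X)}$ on $s_J$ consecutive powers of $T$. Hence the image of $H_J$ has dimension $m(X)\min(s_J,d)$. If $J$ is a cycle, then $H_J$ has dimension $e_P(X)$, and it is mapped injectively because $1$ generates $K[T]/(P)$. So the cokernel has dimension $g_{b,P,k}$.
\end{proof}

By Lemmas \ref{lem:graphmaps} and \ref{lem:local}, the difference $h_{B(b,\lambda,1)}-\rho^1_{b,\lambda,L}$ is $L$-local, and $h_{B(b,\lambda,1)}-\rho^1_{b,\lambda,\ell}$ is local for every $\ell$. Segments with $s_J<d$ have bounded length. So, if $P=\prod(T-\lambda)^{d_\lambda}$, the same lemmas give
\begin{equation}\label{eq:g}
g_{b,P,k}\equiv(\text{a local function})-\sum_\lambda d_\lambda\,h_{B(b,\lambda,1)} .
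\end{equation}

\section{Reversing Pairs}\label{sec:reversing}

\begin{definition}
A \emph{reversing pair} consists of nontrivial strings $w_1,w_2$ such that every alternating product $w_1^{\pm1}w_2^{\pm1}w_1^{\pm1}w_2^{\pm1}\cdots$, with any choice of signs, is a string.
\end{definition}

Both strings are then closed walks at one vertex. The words $w_1w_2$ and $w_1^{-1}w_2$ are distinct, have the same length, and can be concatenated freely. So an algebra with a reversing pair has infinitely many bands.

\begin{lemma}\label{lem:reversing}
If a closed walk in $\G_L$ avoids $*$ and contains both $C$ and $C^{-1}$, then $A$ has a reversing pair.
\end{lemma}

\begin{proof}
The periodic word of the walk contains both $C$ and $C^{-1}$. Two such occurrences share no letter, since their intersection would equal its own inverse. Hence there are strings $CxC^{-1}$ and $C^{-1}x'C$. Write $C=C'C''$ with $|C'|=|C''|\geq r$, and put $w_1=C''x(C'')^{-1}$ and $w_2=(C')^{-1}x'C'$. In an alternating product, every subword of length at most $r$ lies in one factor or in a copy of $C^{\pm1}$.
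\end{proof}

We now attach a pair of modules to every string algebra. For an arrow $\alpha$, put $E_\alpha=P_{s(\alpha)}/\alpha A$, so that $\Hom(E_\alpha,X)=\ker X_\alpha$. Define
\[
M_A=\bigoplus_\alpha P_{s(\alpha)}\oplus\bigoplus_v I_v,\qquad N_A=\bigoplus_vP_v\oplus\bigoplus_\alpha E_\alpha\oplus\bigoplus_vI_v/\soc I_v .
\]

\begin{lemma}\label{lem:sigma}
The value $h_{N_A}(X)-h_{M_A}(X)$ is the number of indecomposable summands of $X$ which are non-injective string modules. In particular, $M_A\lhom N_A$.
\end{lemma}

\begin{proof}
Consider the function
\begin{equation}\label{eq:sigma}
\sigma(X)=\dim X-\sum_\alpha\rank X_\alpha=\sum_vh_{P_v}(X)-\sum_\alpha\bigl(h_{P_{s(\alpha)}}(X)-h_{E_\alpha}(X)\bigr).
\end{equation}
On an indecomposable, this is $m(X)$ times the number of positions minus the number of letters. So it is $1$ on string modules and $0$ on band modules. The surjection $I_v\to I_v/\soc I_v$ is left almost split, so $h_{I_v}-h_{I_v/\soc I_v}$ counts the summands isomorphic to $I_v$. This proves the formula. Evaluating it on injectives shows that the dimension vectors agree.
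\end{proof}

\begin{proposition}\label{prop:obstruction}
If $A$ has a reversing pair, then $M_A\not\lvir N_A$.
\end{proposition}

\begin{proof}
Suppose that $M_A\lvir N_A$. By Lemmas \ref{lem:effective}, \ref{lem:finite} and \ref{lem:sigma}, we have $\sigma=\dim F$ for a functor $F$ presented by some $f\colon U\to V$. Put $W=\coker f$. We will evaluate this presentation on a family of modules.

Choose an elliptic curve over $K$ with a point of order two; such a curve exists in every characteristic. Let $S$ be the coordinate ring of the complement of the origin. It is a Dedekind domain, and the Grothendieck group of finitely generated $S$-modules is $\mathbb{Z}\oplus\Pic S$. Put $\mathfrak a_1=S$ and let $\mathfrak a_2$ be the ideal of the chosen point. The class of $\mathfrak a_2$ in $\Pic S$ has order two. By Steinitz's theorem, there is a module $Y$ with two decompositions
\[
Y=\mathfrak a_1\oplus\mathfrak a_1\cong\mathfrak a_2\oplus\mathfrak a_2 .
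\]

Let $w_1,w_2$ be a reversing pair. We define a representation $\X$ of $Q$ in projective $S$-modules. Place one copy of $Y$ at the common endpoint of $w_1$ and $w_2$, and a copy of $\mathfrak a_i$ at each interior position of $w_i$. Assign the two ends of $w_i$ to the two summands $\mathfrak a_i$ of $Y$. Each letter of $w_i$ acts by projecting to the copy of $\mathfrak a_i$ at its source and including this as the copy of $\mathfrak a_i$ at its target. Let $\X_\alpha$ be the sum of these maps over the letters $\alpha^{\pm1}$ of $w_1$ and $w_2$.

A composite of letters which enters $Y$ through one end of $w_i$ and leaves through the other end of $w_i$ is zero. So every nonzero composite follows a subword of an alternating product, which is not in $I$. Hence $\X$ is an $A$-module.

Two letters meeting at an interior position are never the same arrow pointing both in or both out. The same holds for an end of $w_1$ and an end of $w_2$, because the alternating products are strings. Therefore $\X_\alpha$ is a split surjection onto a direct sum of modules $\mathfrak a_i$, one for each letter $\alpha^{\pm1}$, followed by a split injection. It follows that
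\begin{align}
[\X]-\sum_\alpha[\im\X_\alpha]&=[Y]+\sum_i(|w_i|-1)[\mathfrak a_i]-\sum_i|w_i|\,[\mathfrak a_i]\notag\\
&=[\mathfrak a_1]-[\mathfrak a_2]\neq 0.\label{eq:class}
\end{align}

Let $\mathfrak m$ be a maximal ideal of $S$ and let $n\geq 1$. The splittings survive reduction modulo $\mathfrak m^n$. So the same count shows that $\sigma$ vanishes on the finite dimensional module $\X/\mathfrak m^n\X$, and hence so does $F$.

Now let $\phi\colon U\to\X$ be a homomorphism. An extension of $\phi$ along $f$ is a preimage of a given element under an $S$-linear map $\Theta$ of finitely generated $S$-modules. The map $\Theta$ expresses the $A$-linearity of a $K$-linear map $V\to\X$ and its restriction to $U$. We have just seen that a preimage exists modulo every $\mathfrak m^n$. By Krull's intersection theorem applied to $\coker\Theta$, a preimage exists. Thus
\[
0\to\Hom_A(W,\X)\to\Hom_A(V,\X)\to\Hom_A(U,\X)\to0
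\]
is exact.

Finally, \eqref{eq:dimF}, \eqref{eq:sigma} and Theorem \ref{thm:known}(1) give
\[
V\oplus\bigoplus_vP_v\oplus\bigoplus_\alpha E_\alpha\cong U\oplus W\oplus\bigoplus_\alpha P_{s(\alpha)} .
\]
Apply $\Hom_A(-,\X)$, take classes in the Grothendieck group, and use the exact sequence above. We obtain $[\X]-\sum_\alpha[\im\X_\alpha]=0$, contradicting \eqref{eq:class}.
\end{proof}

\section{Hom Order}\label{sec:main}

\subsection{Potentials}

We need a symmetric version of Gallai's theorem on potentials \cite[Theorem 8.2]{schrijver}. The rounding step below is the usual solution of 2-satisfiability \cite{apt}.

\begin{lemma}\label{lem:potential}
Let $\mathcal H$ be a finite directed graph with an edge-reversing involution $x\mapsto x^{-1}$ whose only fixed vertex is $*$. Let $\omega$ be a symmetric integer weighting for which every closed walk has nonnegative weight. Put $a=2$ if some closed walk avoiding $*$ contains both $x$ and $x^{-1}$ for some vertex $x$. Otherwise, let $a$ be either $1$ or $2$. Then there is an integer function $\pi$ on vertices such that $\pi(x^{-1})=-\pi(x)$ and
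\[
a\,\omega(e)+\pi(x)-\pi(y)\geq0\qquad\text{for every edge }e\colon x\to y .
\]
\end{lemma}

\begin{proof}
Let $\pi_0(y)$ be the least weight of a walk ending at $y$. Then $\omega(e)+\pi_0(x)-\pi_0(y)\geq0$ for each edge. Adding this inequality for $e$ and for $e^{-1}$ shows that $\pi_2(x)=\pi_0(x)-\pi_0(x^{-1})$ works for $a=2$.

Suppose that $a=1$. Order the strongly connected components of $\mathcal H-*$ linearly, so that every edge goes weakly forward, and write $[x]$ for the component of $x$. By assumption $[x]\neq[x^{-1}]$. If $\pi_2(x)$ is even, as it is for $x=*$, put $\eta(x)=0$. Otherwise put $\eta(x)=1$ if $[x]<[x^{-1}]$, and $\eta(x)=-1$ if not.

Then $\pi=(\pi_2+\eta)/2$ is integer valued and satisfies $\pi(x^{-1})=-\pi(x)$. Since the required inequality is between integers, it can fail for $e\colon x\to y$ only if $\eta(x)=-1$ and $\eta(y)=1$. But $\eta(y)=1$ gives $[x]\leq[y]<[y^{-1}]\leq[x^{-1}]$, which rules out $\eta(x)=-1$.
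\end{proof}

\begin{proposition}\label{prop:positive}
Put $a=2$ if $A$ has a reversing pair, and $a=1$ otherwise. Suppose that $\delta$ is nonnegative on almost all indecomposables and that
\begin{equation}\label{eq:form}
\delta\equiv\delta_0+\sum_{b\in\B}\sum_{\lambda}n_{b,\lambda}\,h_{B(b,\lambda,1)},
\end{equation}
where $\delta_0$ is local and the sum is finite with integer coefficients. Then $a\delta$ agrees with an effective function on almost all indecomposables.
\end{proposition}

\begin{proof}
We induct on $|\B|$. Choose $L$ as in Section \ref{sec:runs} so that $\delta_0$ is $L$-local. We also require $L$ to exceed the length of every string on which $\delta$ is negative or \eqref{eq:form} fails. Replace each $h_{B(b,\lambda,1)}$ by $\rho^1_{b,\lambda,L}$, and absorb the $L$-local difference into $\delta_0$. Let $\omega$ be a symmetric weighting of $\G_L$ which represents the new $\delta_0$.

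Put $n_b=\sum_\lambda n_{b,\lambda}$ and $c_b=\omega(Z_b)=\omega(Z_b^{-1})$. Let $\gamma$ be a closed walk which is not contained in a special cycle. Define $\hat\omega(\gamma)$ by adding to $\omega(\gamma)$ the number $n_b$ for each run in $Z_b$ or $Z_b^{-1}$ with both ends of type $1$. Then
\begin{equation}\label{eq:weight}
\delta(X)=m(X)\,\hat\omega(\gamma_X)
\end{equation}
for all string modules of length at least $L$, and for almost all band modules whose band is not in $\B$. For $b\in\B$ and almost all $(\lambda,m)$, we have
\begin{equation}\label{eq:ontube}
\delta(B(b,\lambda,m))=c_b\,m+n_{b,\lambda}.
\end{equation}

It follows that $c_b\geq0$, and that $\hat\omega(\gamma)\geq0$ for every $\gamma$ as above. Indeed, a walk through $*$ is a concatenation of walks of strings. Any other $\gamma$ is a power of the walk of a band, and we apply \eqref{eq:weight} with $m$ large.

\medskip
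\emph{Case 1: $c_b>0$ for some $b\in\B$.} Put
\[
p=|b|,\qquad n^+=\sum_{n_{b,\lambda}>0}n_{b,\lambda},\qquad P=\prod_{n_{b,\lambda}<0}(T-\lambda)^{-n_{b,\lambda}},\qquad k=\lceil L/p\rceil+n^++1 .
\]
By Lemma \ref{lem:runs}, the function
\[
\theta=g_{b,P,k}+\sum_{n_{b,\lambda}>0}n_{b,\lambda}\,\rho^1_{b,\lambda,kp}
\]
is effective. By \eqref{eq:g}, the difference $\delta-\theta$ has the form \eqref{eq:form} with $b$ removed from $\B$. By induction, it is enough to show that $\delta\geq\theta$ on almost all indecomposables.

For almost all $X=B(b,\lambda,m)$, we have $\theta(X)=m+n_{b,\lambda}$, and this is at most $\delta(X)$ by \eqref{eq:ontube}. The function $\theta$ vanishes on strings of length less than $L$ and on the tubes of the other bands in $\B$. It remains to treat the modules $X$ for which \eqref{eq:weight} holds.

Only the segments $J$ of length $\ell\geq kp$ contribute to $\theta(X)/m(X)$, and each contributes at most $s_J+n^+$. We have $s_J\leq\lfloor\ell/p\rfloor-k+1$. The run of $J$ has $\ell-L$ edges, so it makes at least
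\[
\lfloor\ell/p\rfloor-\lceil L/p\rceil\geq s_J+n^+
\]
full turns around its cycle. Delete $s_J+n^+$ turns from each of these runs. The resulting closed walk $\gamma'$ has runs with the same first and last vertices as before. Therefore
\[
\hat\omega(\gamma_X)=\hat\omega(\gamma')+c_b\sum_J(s_J+n^+)\geq\theta(X)/m(X),
\]
as required.

\medskip
\emph{Case 2: $c_b=0$ for all $b\in\B$.} This includes the case $\B=\emptyset$. By \eqref{eq:ontube}, all $n_{b,\lambda}$ are nonnegative. Since $Z_b$ has weight zero, we can add a potential on its vertices to make $\omega$ vanish on its edges. Using the opposite potential on $Z_b^{-1}$ keeps $\omega$ symmetric. The weights of closed walks do not change.

We build a graph $\mathcal H$ from $\G_L$. Replace each special cycle $Z\in\{Z_b,Z_b^{-1}\}$ by four vertices $Z^{\mathrm{in}}_0$, $Z^{\mathrm{in}}_1$, $Z^{\mathrm{out}}_0$, $Z^{\mathrm{out}}_1$ and four edges
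\[
Z^{\mathrm{in}}_i\to Z^{\mathrm{out}}_j\qquad\text{of weight }n_b\,ij .
\]
An edge which enters $Z$ at a vertex where runs begin with type $i$ now ends at $Z^{\mathrm{in}}_i$. An edge which leaves $Z$ at a vertex where runs end with type $j$ now starts at $Z^{\mathrm{out}}_j$. Inversion extends to $\mathcal H$ by exchanging $Z^{\mathrm{in}}_i$ with $(Z^{-1})^{\mathrm{out}}_i$, and the weighting is still symmetric.

A closed walk $\gamma$ of $\G_L$ which is not contained in a special cycle gives a closed walk of $\mathcal H$ of weight $\hat\omega(\gamma)$. Every closed walk of $\mathcal H$ arises in this way, since any two vertices of a special cycle are joined along it. So $\mathcal H$ has no closed walk of negative weight.

Suppose that a closed walk of $\mathcal H$ avoids $*$ and contains both $x$ and $x^{-1}$. Lift it to $\G_L$, inserting a full turn in each run. The lift contains some $C$ and its inverse, so $A$ has a reversing pair by Lemma \ref{lem:reversing}. Thus Lemma \ref{lem:potential} applies with our value of $a$. It gives a nonnegative symmetric weighting $\omega'$ of $\mathcal H$ which agrees with $a\omega$ on closed walks.

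Fix $b$, and let $\kappa(i,j)$ be the $\omega'$-weight of the edge $(Z_b)^{\mathrm{in}}_i\to(Z_b)^{\mathrm{out}}_j$. The potential cancels in the sum
\[
\kappa(0,0)+\kappa(1,1)-\kappa(0,1)-\kappa(1,0)=a\,n_b .
\]
So we can choose integers $0\leq k_0\leq\kappa(0,0)$ and $0\leq k_1\leq\kappa(1,1)$ with $k_0+k_1=an_b$. After subtracting $k_0$ from $\kappa(0,0)$ and $k_1$ from $\kappa(1,1)$, we have a nonnegative array whose two diagonals have equal sums. Hence
\[
\kappa(i,j)=\mu_i+\nu_j+k_1\,ij+k_0(1-i)(1-j)
\]
for integers $\mu_i,\nu_j$. Normalizing so that $\min_i\mu_i=0$ makes all four nonnegative.

Add $\mu_i$ to the weight of every edge entering $(Z_b)^{\mathrm{in}}_i$, and add $\nu_j$ to the weight of every edge leaving $(Z_b)^{\mathrm{out}}_j$. Make the same additions on the inverse edges. After doing this for all $b$, we have a nonnegative symmetric weighting $\omega''$ of $\G_L$, which we take to be zero on the special cycles. By construction, $a\hat\omega(\gamma)$ is the sum of $\omega''(\gamma)$ and of the number $k_i$ attached to $b$ for each run in $Z_b^{\pm1}$ with both ends of type $i$.

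Finally, consider the multiset which contains each $\lambda$ exactly $an_{b,\lambda}$ times. Split it into parts $\Lambda_b^0$ and $\Lambda_b^1$ of sizes $k_0$ and $k_1$. We claim that
\[
a\delta\equiv\sum_{\{e,e^{-1}\}}\omega''(e)\,t_e+\sum_{b\in\B}\ \sum_{i=0}^1\ \sum_{\lambda\in\Lambda_b^i}\rho^i_{b,\lambda,L}.
\]
Away from the tubes of the bands in $\B$, this follows from \eqref{eq:weight}. On the tube $(b,\lambda)$ with $b\in\B$, the right side equals $an_{b,\lambda}$, in agreement with \eqref{eq:ontube}. The right side is effective by Lemmas \ref{lem:words} and \ref{lem:runs}.
\end{proof}

\subsection{Comparing Hom Order and Virtual Degenerations}

\begin{theorem}\label{thm:main}
Let $A$ be a string algebra over an algebraically closed field.
\begin{enumerate}
\item For modules $M$ and $N$ with the same dimension vector, $M\lhom N$ if and only if $M\oplus M\lvir N\oplus N$.
\item The following are equivalent:
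\begin{enumerate}
\item the orders $\lhom$ and $\lvir$ coincide;
\item $M_A\lvir N_A$;
\item $A$ has no reversing pair.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $M\lhom N$, and put $\delta=h_N-h_M\geq0$. By Lemma \ref{lem:local} and \eqref{eq:tube}, the function $\delta$ has the form \eqref{eq:form}. By Proposition \ref{prop:positive} and Lemma \ref{lem:finite}, $a\delta$ is effective. Hence $2\delta$ is always effective, and $\delta$ is effective if there is no reversing pair.

Lemma \ref{lem:effective} now gives the forward direction of (1) and the implication from (c) to (a). The converse in (1) holds because effective functions are nonnegative. Lemma \ref{lem:sigma} shows that (a) implies (b), and Proposition \ref{prop:obstruction} shows that (b) implies (c).
\end{proof}

In particular, the two orders agree for every domestic string algebra, since such an algebra has finitely many bands.

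Next, consider a connected unpunctured orbifold with orbifold points of order three, and let $T$ be a triangulation. Its gentle algebra $A_T$ has one vertex for each arc and one arrow for each corner of a triangle between two arcs. It also has a loop at each pending arc. The relations are the squares of the loops and the products of two arrows from the same triangle \cite{lm, bv}.

\begin{corollary}\label{cor:orbifold}
The orders $\lhom$ and $\lvir$ coincide for $A_T$ if and only if the orbifold is a disc with at most one orbifold point or an annulus with none.
\end{corollary}

\begin{proof}
Form the dual graph of $T$. It has a vertex for each triangle and for each monogon cut out by a pending arc, and an edge for each arc. Attach a loop at each monogon vertex. The resulting graph is connected and has degrees at most three. Its first Betti number $\beta_1$ is that of the surface plus the number of orbifold points, so the listed orbifolds are those with $\beta_1\leq1$.

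Strings are the walks between midpoints of non-loop edges which never backtrack and never traverse a loop twice in a row. If $\beta_1\leq1$, there is at most one band, and hence no reversing pair.

Suppose that $\beta_1\geq2$, and delete leaves until none remain. If there is now a bridge, let $\tau$ be a bridge. Otherwise no loops remain, and we let $\tau$ be any edge. In both cases, each endpoint of $\tau$ is connected to a cycle in the complement of $\tau$. From the midpoint of $\tau$, walk in either direction along a shortest path to such a cycle, go around it once, and return. These two walks form a reversing pair. The result now follows from Theorem \ref{thm:main}.
\end{proof}

\subsection{A Wild Quiver}\label{sec:wild}

For wild algebras, no analogue of Theorem \ref{thm:main}(1) holds in general. We use the passage from sheaves to Kronecker modules of \cite{ak}.

\begin{theorem}\label{thm:wild}
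Over $\mathbb C$, the quiver with two vertices and three parallel arrows has representations $M\lhom N$ of dimension vector $(5,8)$ such that $M^{\oplus n}\not\lvir N^{\oplus n}$ for every $n\geq1$.
\end{theorem}

\begin{proof}
Let $E\subset\mathbb P^2$ be a smooth cubic, and let $x_1,x_2,x_3$ be the coordinates. For a coherent sheaf $\mathcal F$ on $E$, let $\Phi\mathcal F$ be the representation given by the three maps $x_i\colon H^0(\mathcal F)\to H^0(\mathcal F(1))$. For a representation $U$ with arrows $\alpha_i\colon U_1\to U_2$, put
\[
\Psi U=\coker\bigl(U_1^{\oplus3}\otimes\mathcal O_E(-1)\to(U_1\otimes\mathcal O_E)\oplus(U_2\otimes\mathcal O_E(-1))\bigr),
\]
where the map on the $i$-th copy of $U_1$ is $(x_i,-\alpha_i)$. The functor $\Psi$ is right exact.

If $H^1(\mathcal F(-1))=0$, then $\mathcal F$ is $0$-regular on $\mathbb P^2$. The graded module $\bigoplus_{j\geq0}H^0(\mathcal F(j))$ is then generated in degree zero with linear relations \cite{eg}, and so $\Psi\Phi\mathcal F\cong\mathcal F$. This applies to skyscraper sheaves $\mathcal O_p$ and to line bundles of degree at least four.

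Let $\mathcal L$ be a line bundle of degree five. Choose points $p,q$ such that $\mathcal O_E(q-p)$ has infinite order, and put
\[
M=\Phi\mathcal L,\qquad N=\Phi\mathcal L(-p)\oplus\Phi\mathcal O_q .
\]
For every $z\in E$, there is an exact sequence $0\to\Phi\mathcal L(-z)\to M\to\Phi\mathcal O_z\to0$, and its end terms vary algebraically with $z$. Fix a representation $X$. By semicontinuity, each of $h_{\Phi\mathcal L(-z)}(X)$ and $h_{\Phi\mathcal O_z}(X)$ takes its minimum on a dense open set of points $z$. For $z$ in both sets,
\[
h_M(X)\leq h_{\Phi\mathcal L(-z)}(X)+h_{\Phi\mathcal O_z}(X)\leq h_N(X).
\]
Thus $M\lhom N$.

If $M^{\oplus n}\lvir N^{\oplus n}$, there is an exact sequence $0\to Z\to Z\oplus M^{\oplus n}\oplus Y\to N^{\oplus n}\oplus Y\to0$. After applying $\Psi$, the kernel of the first map is a sheaf of class
\[
n([\Psi N]-[\Psi M])=n([\mathcal O_q]-[\mathcal O_p]).
\]
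This sheaf has rank and degree zero, so it vanishes. Taking determinants shows that $\mathcal O_E(n(q-p))$ is trivial, a contradiction.
\end{proof}

\subsection{Examples}

\begin{example}
Triangulate a disc with one marked point and two orbifold points by two pending arcs. Its gentle algebra is given by the quiver
\[
\begin{tikzcd}
1\arrow[loop left,"\epsilon_1"]\arrow[r,"\beta"]&2\arrow[loop right,"\epsilon_2"]
\end{tikzcd}
\]
with relations $\epsilon_1^2=\epsilon_2^2=0$. The strings $\epsilon_1$ and $\beta\epsilon_2\beta^{-1}$ form a reversing pair. Let $S_1$ and $S_2$ be the simple modules. Cancelling common summands from $M_A$ and $N_A$ leaves
\[
M=P_1\oplus I_2,\qquad N=S_1\oplus S_2\oplus M(\epsilon_1\beta)\oplus M(\beta\epsilon_2)\oplus M(\epsilon_1\beta\epsilon_2),
\]
both of dimension vector $(6,6)$. Thus $M\lhom N$, but $M\oplus Y$ does not degenerate to $N\oplus Y$ for any $Y$.

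In this case the doubling can be seen directly. We have
\[
2\sigma(X)=\dim\frac{\ker X_{\epsilon_1}}{\im X_{\epsilon_1}}+\dim\frac{\ker X_{\epsilon_2}}{\im X_{\epsilon_2}}+\dim\ker X_\beta+\dim\coker X_\beta ,
\]
which is effective. The family used to show that $\sigma$ is not effective has $\X_1=S\oplus S$ and $\X_2=\mathfrak a_2\oplus\mathfrak a_2$. Each loop shifts the first summand onto the second, and $\beta$ is the Steinitz isomorphism.
\end{example}

\begin{example}
Let $A=K[x,y]/(xy,x^i,y^j)$ with $i,j\geq2$. A string uses either only the letters $x,y^{-1}$ or only the letters $x^{-1},y$. So no string contains both a nontrivial word and its inverse, and there is no reversing pair. The two orders therefore agree for these algebras, although in general they have infinitely many bands.
\end{example}

\begin{example}\label{ex:dihedral}
Let $A=K\langle x,y\rangle/(x^2,y^2,xyx,yxy)$. The strings $x^{-1}yx$ and $y^{-1}xy$ form a reversing pair.

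The resulting counterexample persists over any finite dimensional algebra $A'$ which surjects onto $A$. Indeed, a map from an $A$-module to an $A'$-module $X$ lands in the largest $A$-submodule of $X$, so the Hom inequalities still hold. On the other hand, a finitely presented functor over $A'$ restricts to one over $A$, so Lemma \ref{lem:effective} still excludes a virtual degeneration. In particular, the two orders differ for the group algebra of a dihedral $2$-group of order at least eight in characteristic two.
\end{example}

\end{document}
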